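\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openpb}[theorem]{Open problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimal regularity for obstacle problems of indefinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal regularity in the obstacle problem for integro-differential operators which have no definite order. For every symmetric L\'evy operator comparable to a rotationally invariant one, with no scaling or smoothness assumption on the kernel, the gradient of the solution has an explicit modulus of continuity. The constant depends only on the dimension and the ellipticity, and the modulus is attained for each operator. This single estimate contains the $C^{1,1}$ and $C^{1,s}$ theorems, uniformly in $s$, and covers all superpositions of fractional Laplacians as well as operators of order zero. The proof uses no extension, semiconvexity, or blow-up. We also show that solutions may fail to be differentiable when the order depends on the direction.
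\end{abstract}

\maketitle

\section{Introduction}

The optimal regularity in an obstacle problem is usually expressed through the order of the operator: solutions are $C^{1,1}$ for the Laplacian and $C^{1,s}$ for $(-\Delta)^s$. In this paper we find the optimal regularity for operators to which no order can be assigned. After subtracting the obstacle, the problem reads
\begin{equation}\label{OP}
\min\{\LL u-f,\;u\}=0\quad\text{in }B_1\subset\R^n,\qquad n\ge2.
\end{equation}

Equation \eqref{OP} describes the optimal stopping of a L\'evy process, and in particular the price of perpetual American options. Many of the processes used for this purpose are not self-similar. Some, like the variance gamma process, have a generator which is weaker than every fractional Laplacian; see \cite{CT}.

It is useful to recall first what happens for $\LL=-\Delta$ and smooth data. The maximum principle gives a one-sided bound $D^2u\ge-C$. The equation bounds the trace of $D^2u$ from above. Together, they give the $C^{1,1}$ regularity of Frehse \cite{Fr}.

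The first half of this argument survives in great generality. Cabr\'e, Dipierro, and Valdinoci \cite{CDV} developed a nonlocal Bernstein technique and obtained a priori gradient and one-sided second derivative bounds for convex equations, obstacle problems included, built from the operators of indefinite order
\begin{equation}\label{Lmu}
\LL_\mu u:=\int(-\Delta)^su\,d\mu(s).
\end{equation}
Their constants do not depend on the probability measure $\mu$. Ros-Oton, Torres-Latorre, and Weidner \cite{RTW} extended the technique to general smooth kernels and solved the open problems of \cite{CDV}.

The second half has no nonlocal analogue, and optimal regularity has required different ideas. For the fractional Laplacian it is due to Athanasopoulos and Caffarelli \cite{AC} when $s=1/2$, and to Caffarelli, Salsa, and Silvestre \cite{CSS} for all $s$, after \cite{Si}. Homogeneous kernels comparable to $|z|^{-n-2s}$ were treated by Caffarelli, Ros-Oton, and Serra \cite{CRS} and by Figalli, Ros-Oton, and Serra \cite{FRS}, with local estimates in \cite{RTW}. The works closest to ours are those of Ros-Oton and Weidner, who reached a class of singular homogeneous kernels \cite{RW1} and all kernels comparable to $|z|^{-n-2s}$ \cite{RW2}. All these results concern operators of a definite order $2s$. They rely either on a monotonicity formula for an extension problem or on the classification of convex blow-ups. As far as we know, the optimal regularity for the class \eqref{Lmu}, or for operators of order zero, has remained open.

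\subsection{The optimal modulus of continuity}

We consider nonzero operators
\begin{equation}\label{L}
\LL u(x):=-\tr\big(AD^2u(x)\big)+\frac12\int_{\R^n}\big(2u(x)-u(x+z)-u(x-z)\big)\,d\nu(z),
\end{equation}
where $A\ge0$ is a symmetric matrix and $\nu\ge0$ is an even measure on $\R^n\setminus\{0\}$ which integrates $\min\{1,|z|^2\}$. The symbol of $\LL$ is $\psi(\xi)=A\xi\cdot\xi+\int(1-\cos(\xi\cdot z))\,d\nu(z)$. The role of the power $r^s$ will be played by
\begin{equation}\label{V}
V(r):=\left(\frac{\tr A}{r^2}+\int_{\R^n}\min\Big\{1,\frac{|z|^2}{r^2}\Big\}\,d\nu(z)\right)^{-1/2}.
\end{equation}
The quantity in parentheses is Pruitt's function \cite{Pr}. It is known that $V$ governs the boundary behavior in linear Dirichlet problems; see \cite{BGR,KKLL,GR}.

\begin{definition}\label{ell}
We say that $\LL$ is uniformly elliptic, with constant $\Lambda\ge1$, if at least one of the following conditions holds.
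\begin{itemize}
\item[(A)] There are $a\ge0$ and a rotationally invariant measure $\nu_0\ge0$ such that
\[ a\,{\rm Id}\le A\le\Lambda a\,{\rm Id}\qquad\text{and}\qquad\nu_0\le\nu\le\Lambda\nu_0.\]
\item[(B)] For all $\xi\ne0$ and $0<r\le R$,
\[ \psi(\xi)\ge\Lambda^{-1}V(1/|\xi|)^{-2}\qquad\text{and}\qquad V(r)\le\Lambda(r/R)^{1/\Lambda}V(R).\]
\end{itemize}
\end{definition}

Our main interest is in (A). It is the usual ellipticity condition, with the fractional Laplacian replaced by an \emph{arbitrary} rotationally invariant operator. The measure $\nu_0$ may be finite, singular, or lacunary, and its order may oscillate between $0$ and $2$. Condition (B) requires almost no extra work. It allows for measures concentrated on lines, and includes every operator with $\psi(\xi)\asymp|\xi|^{2s}$.

By a solution of \eqref{OP} we mean a bounded function $u$ on $\R^n$, continuous and nonnegative in $B_1$, such that $\LL u\ge f$ in $B_1$ and $\LL u=f$ in $B_1\cap\{u>0\}$ in the sense of distributions. Our main result is the following.

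\begin{theorem}\label{main}
Let $\LL$ be uniformly elliptic, normalized so that $V(1)=1$. Let $f\in W^{1,\infty}(B_1)$, and let $u\in W^{1,\infty}(\R^n)$ be a solution of \eqref{OP}.

Then,
\begin{equation}\label{est}
|\nabla u(x)-\nabla u(y)|\le C\Big(\|\nabla u\|_{L^\infty(\R^n)}+\|\nabla f\|_{L^\infty(B_1)}\Big)\,V(|x-y|)
\end{equation}
for almost every $x,y\in B_{1/2}$, where $C$ depends only on $n$ and $\Lambda$. In particular, $u\in C^1(B_{1/2})$ whenever $A\neq0$ or $\nu$ has infinite mass.
\end{theorem}

Thus, one dimensional constant serves for all rotationally invariant operators. For rough kernels some control of the exterior datum beyond boundedness is needed, even without an obstacle; see \cite[Section 6]{RS}.

The modulus $V$ cannot be improved for any single operator.

\begin{theorem}\label{sharp}
Let $\LL$ be uniformly elliptic, with $V(1)=1$.

Then, there exist $f$ and a solution $u=u(x_1)$ of \eqref{OP}, with $|\nabla u|\le1$ and $|\nabla f|\le2$, such that $u=0$ for $x_1\le0$ and $\partial_1u\ge cV(x_1)$ for almost every $x_1\in(0,1)$. Here $c>0$ depends only on $n$.
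\end{theorem}

Some particular cases, for small $r$, are listed below.
\[
\begin{array}{l|l}
\text{Operator}&V(r)\text{ is comparable to}\\ \hline
-\Delta,\ \text{ or }-\Delta+(-\Delta)^s& r\\
\int_0^1(-\Delta)^s\,ds& r\,|\log r|^{1/2}\\
\text{kernel comparable to }s(1-s)|z|^{-n-2s}& r^s,\ \text{ uniformly in }s\in(0,1)\\
\log(1-\Delta),\ \text{ or kernel comparable to }|z|^{-n}\chi_{B_1}&|\log r|^{-1/2}
\end{array}
\]

\subsection{Superpositions of fractional Laplacians and optimal stopping}

For the operators \eqref{Lmu}, the Lipschitz norm is only needed locally. This is the quantity for which the Bernstein technique of \cite{CDV} provides an a priori bound. We obtain the two-sided counterpart of the one-sided estimate in that paper, again with a constant independent of $\mu$.

\begin{corollary}\label{cormu}
Let $\mu$ be a probability measure on $(0,1]$, and $f\in W^{1,\infty}(B_1)$. Let $u\in L^\infty(\R^n)\cap W^{1,\infty}(B_1)$ solve \eqref{OP} with $\LL=\LL_\mu$.

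Then, for all $x\ne y$ in $B_{1/2}$,
\[
|\nabla u(x)-\nabla u(y)|\le C\Big(\|u\|_{L^\infty(\R^n)}+\|\nabla u\|_{L^\infty(B_1)}+\|\nabla f\|_{L^\infty(B_1)}\Big)\left(\int\frac{d\mu(s)}{|x-y|^{2s}}\right)^{-1/2},
\]
where $C$ depends only on $n$.
\end{corollary}

In the whole space no assumption on the solution is required. Throughout the paper, $X_t$ denotes the L\'evy process with generator $-\LL$ and $X_0=0$.

\begin{corollary}\label{corstop}
Let $\LL$ be uniformly elliptic with $V(1)=1$. Given $q\in(0,1]$ and $\phi\in W^{3,\infty}(\R^n)$, let $v(x):=\sup_\tau\EE\big[e^{-q\tau}\phi(x+X_\tau)\big]$, where $\tau$ ranges over stopping times.

Then, for almost every $x,y\in\R^n$,
\[ |\nabla v(x)-\nabla v(y)|\le C\|\phi\|_{W^{3,\infty}(\R^n)}V(|x-y|),\]
where $C$ depends only on $n$ and $\Lambda$.
\end{corollary}

\subsection{Operators whose order depends on the direction}

Theorem \ref{main} allows the order to change arbitrarily with the scale. If it changes with the direction, one might expect the $C^{1,s}$ regularity corresponding to the lowest order. Instead, even the principle of smooth fit can fail.

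\begin{theorem}\label{counter}
Write $x=(x',x_n)$ and let
\[\LL=(-\Delta_{x'})^{s_1}+(-\partial_{x_n}^2)^{s_2},\qquad 0<2s_2<s_1\le1,\qquad 2s_1<n-1.\]

Then, there exist $f\in W^{1,\infty}(B_1)$ and a solution $u\in W^{1,\infty}(\R^n)$ of \eqref{OP} which is not differentiable at the origin.
\end{theorem}

\subsection{The method and some open questions}

Blow-up arguments are not well suited to Theorem \ref{main}. Indeed, the rescalings of an operator of order zero converge to the identity, which retains no information. We argue directly, in three steps.

First, we bound a nonnegative subsolution in terms of the probability that $X_t$ lies in its zero set (Proposition \ref{key}). The bound gives exactly the rate $V$ when this probability is $1/2$. It comes from a form, valid for arbitrary sets, of the fluctuation identities of Sparre Andersen \cite{SA} and Spitzer \cite{Sp}.

Second, we apply this bound to $(\partial_eu)_+$ and $(\partial_eu)_-$. We find that the values of $\nabla u$ in $B_r$ lie within distance $CV(r)$ of a half-line. This imitates the use of the Alt--Caffarelli--Friedman formula \cite{ACF} in local obstacle problems by Uraltseva \cite{Ur} and Shahgholian \cite{Sh}; see also \cite{An} for a convexity-free approach to the Signorini problem. For the Laplacian, the equation would now control the one remaining derivative.

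Third, we replace this use of the equation. If the remaining derivative is much larger than $V(r)$, we show that the contact set contains almost a half-space. This improves the alignment of the gradient, which in turn enlarges the contact set. The errors are summable, and the first step then gives the rate $V$ with no logarithmic loss.

We do not address the regularity of the free boundary, which for operators of definite order is treated in \cite{CSS,CRS,FRS,RW1,RW2}.

\begin{openpb}{\rm
Assume (A), with $A=0$ and $\nu$ of infinite mass. Is the free boundary of class $C^1$ near the points at which $\nabla u$ grows at the maximal rate $V$?}
\end{openpb}

\begin{openpb}{\rm
For which operators \eqref{L} are all solutions with Lipschitz data of class $C^1$? By Theorem \ref{counter}, a bound $\psi(\xi)\ge c|\xi|^{2s}$ for large $|\xi|$ is not sufficient.}
\end{openpb}

\subsection*{Organization of the paper}

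Section \ref{sec2} contains the key inequality for subsolutions. In Section \ref{sec3} we prove the alignment of the gradient and use it to locate the contact set. Theorem \ref{main} and its corollaries are established in Section \ref{sec4}, and Theorems \ref{sharp} and \ref{counter} in Section \ref{sec5}. The appendix provides the estimates on the law of $X_t$ used in the paper.

\section{The key inequality for subsolutions}\label{sec2}

\subsection{Notation and preliminary facts}

In Sections \ref{sec2}--\ref{sec4}, $\LL$ is uniformly elliptic. A constant is \emph{universal} if it depends only on $n$ and $\Lambda$. Unless stated otherwise, $C$ and $c$ are positive universal constants. We write
\[
\sigma(r):=\tr A+\int_{|z|\le r}|z|^2\,d\nu,\qquad N(r):=\nu(\{|z|>r\}),\qquad\text{so that}\quad V(r)^{-2}=\frac{\sigma(r)}{r^2}+N(r).
\]
The function $V$ is continuous and unbounded on $(0,\infty)$, and
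\begin{equation}\label{V1}
V(r)\le V(R)\le\frac Rr\,V(r)\qquad\text{for }r\le R.
\end{equation}
In particular, $V$ is subadditive. Since $N\le V^{-2}$, the layer cake formula gives
\begin{equation}\label{V2}
\int_{|z|>r}V(|z|)^p\,d\nu\le4V(r)^{p-2}\qquad\text{for }0\le p\le3/2.
\end{equation}
Given $\rho>0$, the rescaled operator defined by $\widetilde\LL[w(\rho\,\cdot)]=V(\rho)^2(\LL w)(\rho\,\cdot)$ is uniformly elliptic with the same $\Lambda$, and its modulus is $V(\rho\,\cdot)/V(\rho)$.

Equations and inequalities involving $\LL$ are meant in the sense of distributions, and $w_\delta$ denotes a standard mollification of $w$. The next lemma holds for every operator of the form \eqref{L}.

\begin{lemma}\label{kato}
Let $U$ be open and $w\in L^\infty(\R^n)$.
\begin{itemize}
\item[(a)] If $\LL w\le b$ in $U$ for a constant $b\ge0$, then $\LL w_+\le b$ in $U$.
\item[(b)] If $w$ is Lipschitz, $\phi\in C(U)$, and $\LL w\le\phi$ in $U\cap\{w>0\}$, then $\LL w_+\le\phi\chi_{\{w>0\}}$ in $U$.
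\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and convex, with $0\le\beta'\le1$ and $\beta=0$ in a neighborhood of $(-\infty,0]$. By convexity, $\LL\beta(w_\delta)\le\beta'(w_\delta)\LL w_\delta$. On a compact subset of $U$ and for small $\delta$, the right-hand side is at most $b$ in case (a). In case (b) it is at most $\beta'(w_\delta)\phi_\delta$, since $w>0$ in $\overline B_\delta(x)$ whenever $\beta'(w_\delta(x))>0$. We let $\delta\to0$, and then $\beta'\nearrow\chi_{(0,\infty)}$.
\end{proof}

The following facts are proved in Appendix \ref{app}.

\begin{lemma}\label{heat}
There are universal constants $C$ and $\alpha\in(0,1]$ such that, for all $t,r>0$, $\delta\ge0$, $x\in B_r$, unit vectors $e$, and Borel sets $E$,
\begin{align}
\PP\Big(\sup_{s\le t}|X_s|\ge r\Big)&\le Ct/V(r)^2,\label{H1}\\
\big|\PP(x+X_t\in E)-\PP(X_t\in E)\big|&\le C\big(V(r)/\sqrt t\,\big)^\alpha,\label{H2}\\
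\PP\big(|X_t\cdot e|\le\delta|X_t|+r\big)&\le C\big(\delta+V(r)/\sqrt t\,\big)^\alpha.\label{H3}
\end{align}
The bound \eqref{H1} holds for every operator \eqref{L}, with $C$ depending only on $n$.
\end{lemma}

\subsection{Random walks in arbitrary sets}

When $E$ is a half-space with the origin on its boundary, the recursion \eqref{rec} below is an equality, due to Sparre Andersen \cite{SA} and Spitzer \cite{Sp}. We need the fact that one inequality survives for every set.

\begin{lemma}\label{walk}
Let $S_k$ be a random walk in $\R^n$ with $S_0=0$, and let $E$ be a Borel set. Set $q_0:=1$ and $q_k:=\PP(S_1,\dots,S_k\in E)$.

Then, for every $m\ge1$,
\[
\frac1m\sum_{k=0}^mq_k\le7\exp\Big(-\sum_{k=1}^m\frac{\PP(S_k\notin E)}k\Big).
\]
\end{lemma}

\begin{proof}
Let $p$ be the law of $S_1$, and $p^k$ that of $S_k$. Consider the nonnegative measures
\[
g_0:=\delta_0,\qquad g_k:=\chi_E\,(p*g_{k-1}),\qquad \ell_k:=p*g_{k-1}-g_k,\qquad\pi_k:=\chi_E\,p^k.
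\]
The mass of $g_k$ is $q_k$. By telescoping,
\begin{equation}\label{tel}
p^m=g_m+\sum_{j=0}^{m-1}p^j*\ell_{m-j}\ge g_m+\sum_{j=1}^{m-1}\pi_j*\ell_{m-j}.
\end{equation}
Let $b_0:=0$ and $b_m:=\sum_{j=1}^m\pi_j*g_{m-j}$. By the definition of $\ell_k$,
\[
b_m=p*b_{m-1}+\pi_m-\sum_{j=1}^{m-1}\pi_j*\ell_{m-j}.
\]
On $E$ we have $\pi_m=p^m$, and hence \eqref{tel} gives $b_m\ge p*b_{m-1}+g_m$ on $E$. Since $g_m$ vanishes outside $E$, induction yields $b_m\ge m\,g_m$. Taking masses,
\begin{equation}\label{rec}
m\,q_m\le\sum_{j=1}^m\PP(S_j\in E)\,q_{m-j}.
\end{equation}

For $0<\zeta<1$, \eqref{rec} bounds the logarithmic derivative of $\sum_kq_k\zeta^k$ by $\sum_j\PP(S_j\in E)\zeta^{j-1}$. Therefore,
\[
\sum_{k=0}^\infty q_k\zeta^k\le\exp\Big(\sum_{j=1}^\infty\frac{\zeta^j}j\,\PP(S_j\in E)\Big)=\frac1{1-\zeta}\exp\Big(-\sum_{j=1}^\infty\frac{\zeta^j}j\,\PP(S_j\notin E)\Big).
\]
We take $\zeta=1-\frac1{2m}$ and use that $\zeta^j\ge1-\frac j{2m}\ge\frac12$ for $j\le m$. The lemma follows, with constant $4\sqrt{\rm e}<7$.
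\end{proof}

\subsection{The key inequality}

For a bounded function $w$, and for $b\ge0$ and $R>0$, we set
\[
\mathcal E_R(w,b):=\|w\|_{L^\infty(B_{4R})}+V(R)^2\Big(b+\int_{|z|>R}\|w\|_{L^\infty(B_{5|z|})}\,d\nu(z)\Big).
\]

\begin{proposition}\label{key}
Let $0<r\le R$ and $b\ge0$. Let $w\ge0$ be a bounded Borel function with $\LL w\le b$ in $B_{4R}$.

Then,
\[
\|w\|_{L^\infty(B_r)}\le C\,\mathcal E_R(w,b)\,\exp\Big(-\int_{V(r)^2}^{V(R)^2}\PP\big(w(X_t)=0\big)\,\frac{dt}t\Big).
\]
\end{proposition}

The law of $X_t$ may charge sets of measure zero. The statement holds for any Borel representative of $w$.

\begin{proof}[Proof of Proposition \ref{key}]
By scaling, we may assume that $R=V(R)=\mathcal E_R(w,b)=1$. We may also assume that $t_0:=V(r)^2\le1/2$, since otherwise there is nothing to prove.

Let $0\le\phi\le1$ be smooth, with $\phi=0$ in $B_1$ and $\phi=1$ outside $B_2$. Set $\widetilde w:=(w\chi_{B_4}-\phi)_+$. In $B_3$ we have $\LL(w\chi_{B_4})\le1$, and thus $\LL\widetilde w\le C$ by Lemma \ref{kato}(a). Outside $\overline B_2$ the nonnegative function $\widetilde w$ vanishes, and thus $\LL\widetilde w\le0$. Hence $\LL\widetilde w\le C$ in $\R^n$. Applying Dynkin's formula to $\widetilde w_\delta$, letting $\delta\to0$, and using that $\widetilde w\le w$, we find for each $t>0$ that
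\[
\widetilde w(x)\le\chi_{\{w>0\}}(x)\,\big(\EE\,\widetilde w(x+X_t)+Ct\big)\qquad\text{for almost every }x.
\]
By Fubini's theorem, this inequality can be iterated.

Let $t\in[t_0,2t_0]$ and $m:=\lfloor1/t\rfloor$. Let $q_k$ be as in Lemma \ref{walk}, with $S_k=X_{kt}$ and $E=\{w>0\}-x$. Since $q_k$ is nonincreasing, we obtain, for almost every $x\in B_r$,
\[
w(x)\le q_m+Ct\sum_{k=0}^{m-1}q_k\le\frac Cm\sum_{k=0}^mq_k\le C\exp\Big(-\sum_{k=1}^m\frac{\PP(w(x+X_{kt})=0)}k\Big).
\]
By \eqref{H2}, replacing $x$ by $0$ changes the $k$-th term of the last sum by at most $Ck^{-1-\alpha/2}$. Writing $P(s):=\PP(w(X_s)=0)$, we conclude that
\[
\|w\|_{L^\infty(B_r)}\le C\exp\Big(-\sum_{k\le1/t}\frac{P(kt)}k\Big).
\]
Finally,
\[
\frac1{\log2}\int_{t_0}^{2t_0}\sum_{k\le1/t}\frac{P(kt)}k\,\frac{dt}t=\int_{t_0}^1P(s)\Big(\frac1{\log2}\sum_{\frac s{2t_0}\le k\le\frac s{t_0}}\frac1k\Big)\frac{ds}s\ge\int_{t_0}^1P(s)\,\frac{ds}s-C,
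\]
because the quantity in parentheses is at least $1-Ct_0/s$. A suitable choice of $t\in[t_0,2t_0]$ finishes the proof.
\end{proof}

Since $\PP(w_+(X_t)=0)+\PP(w_-(X_t)=0)=1+\PP(w(X_t)=0)$, we deduce an estimate of Alt--Caffarelli--Friedman type.

\begin{corollary}\label{acf}
Let $0<r\le R$ and $b\ge0$. Let $w$ be a bounded Borel function with $\LL w_\pm\le b$ in $B_{4R}$.

Then,
\[
\|w_+\|_{L^\infty(B_r)}\|w_-\|_{L^\infty(B_r)}\le C\,\mathcal E_R(w,b)^2\,\frac{V(r)^2}{V(R)^2}\exp\Big(-\int_{V(r)^2}^{V(R)^2}\PP\big(w(X_t)=0\big)\frac{dt}t\Big).
\]
\end{corollary}

\section{Alignment of the gradient and location of the contact set}\label{sec3}

In this section and the next one, $u\in W^{1,\infty}(\R^n)$ solves the obstacle problem in a ball $B_R$, with $f$ Lipschitz. We write
\[
K:=B_R\cap\{u=0\},\qquad g:=\LL u-f,\qquad\omega(r):=\|\nabla u\|_{L^\infty(B_r)},
\]
and we fix a bounded Borel representative of $\nabla u$ which vanishes on $K$. We denote by $K^*$ the set of points of $B_R$ all of whose neighborhoods meet $K$ in positive measure. It is a relatively closed subset of $K$, and $|K\setminus K^*|=0$.

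\subsection{The linearized inequalities}

Let $\LL^\rho$ be the operator \eqref{L} with $\nu$ restricted to $\{|z|\le\rho\}$, and consider the Lipschitz function
\[
m_\rho(x):=-f(x)-\int_{|z|>\rho}u(x+z)\,d\nu(z).
\]
Since $u\ge0$ in $B_R$, $m_\rho(x)$ is nondecreasing in $\rho$ as long as $|x|+\rho<R$.

\begin{lemma}\label{lin}
Let $b:=\|\nabla f\|_{L^\infty(B_R)}$. Then, for every unit vector $e$,
\begin{equation}\label{sub}
\LL(\partial_eu)_\pm\le b\qquad\text{and}\qquad\LL|\nabla u|\le Cb\qquad\text{in }B_R.
\end{equation}
In addition, for $0<\rho<R$,
\begin{equation}\label{gm}
g=\LL^\rho u+N(\rho)u+m_\rho\qquad\text{and}\qquad0\le g\le m_\rho\chi_K\qquad\text{in }B_{R-\rho}.
\end{equation}
In particular, $g=0$ in $B_R\setminus K^*$, and $m_\rho\ge0$ on $K^*\cap B_{R-\rho}$.
\end{lemma}

\begin{proof}
Let $w:=(u(\cdot+he)-u)/h$ with $h>0$. At the points of $B_{R-h}$ where $w>0$ we have $u(\cdot+he)>0$, and hence $\LL w\le b$ there. Lemma \ref{kato}(b) gives $\LL w_+\le b$ in $B_{R-h}$. Letting $h\to0$ we obtain the first inequality in \eqref{sub}, and averaging over $e$ gives the second.

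The identity in \eqref{gm} is the definition of $m_\rho$. It shows that $\LL^\rho u=-N(\rho)u-m_\rho$ in $\{u>0\}$. By Lemma \ref{kato}(b), $\LL^\rho u\le-N(\rho)u-m_\rho\chi_{\{u>0\}}$ in $B_{R-\rho}$, which is the upper bound for $g$.
\end{proof}

We will use the maximum principle in the following form. Let $0<\ell\le\rho$, and let $w$ be smooth with $0\le w\le W$ in $\overline B_{2\rho}(x_0)$. Then, there is $\overline x\in\overline B_\ell(x_0)$ such that
\begin{equation}\label{touch}
w(\overline x)\ge w(x_0)\qquad\text{and}\qquad\LL^\rho w(\overline x)\ge-2W\sigma(\rho)/\ell^2.
\end{equation}
Indeed, it suffices to maximize $w-W|x-x_0|^2/\ell^2$ over $\overline B_{2\rho}(x_0)$.

\subsection{Alignment of the gradient}

We measure the size of the contact set through
\[
J(T):=\exp\Big(-\frac12\int_T^1\PP(X_t\in K)\,\frac{dt}t\Big)\le1,\qquad0<T\le1.
\]

\begin{lemma}\label{align}
Let $V(1)=1$, and let $u$ solve the obstacle problem in $B_4$, with $|\nabla u|\le1$ in $\R^n$ and $|\nabla f|\le1$ in $B_4$.

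Then, for every $r\in(0,1]$ there is a unit vector $e$ such that
\[
\big|\nabla u-|\nabla u|\,e\big|\le C\,J\big(V(r)^2\big)\,V(r)\qquad\text{almost everywhere in }B_r.
\]
\end{lemma}

\begin{proof}
Let $p$ be a point of maximal norm in the essential range of $\nabla u|_{B_r}$. We may assume $p\ne0$, and we set $e:=p/|p|$. Let $q=|q|e'$ be another point of the essential range, with $|e'|=1$ and $e'\ne e$. For $\xi:=(e-e')/|e-e'|$ we have
\[ p\cdot\xi=\tfrac12|p|\,|e-e'|\qquad\text{and}\qquad q\cdot\xi=-\tfrac12|q|\,|e-e'|.\]
By \eqref{sub}, Corollary \ref{acf} applies to $w=\partial_\xi u$ with $R=1$. Since $w=0$ on $K$, we get
\[
\big|q-|q|e\big|^2\le|p|\,|q|\,|e-e'|^2\le C\,J\big(V(r)^2\big)^2\,V(r)^2.\qedhere
\]
\end{proof}

\subsection{An aligned gradient forces contact}

We now show that, if the gradient is nondegenerate and almost aligned, then $u$ vanishes identically on a large part of a half-space.

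\begin{proposition}\label{contact}
For every $Q\ge1$ there exist $H_Q\ge1$ and $\e_Q>0$, depending only on $n$, $\Lambda$, and $Q$, with the following property. Let $0<\e\le\e_Q$ and $V(1)=1$. Let $u$ solve the obstacle problem in $B_{1/\e}$, with $|\nabla f|\le\e$ and $0\in K^*$. Assume that
\begin{equation}\label{grow}
\omega(1)=1,\qquad\omega(r)\le QV(r)\quad\text{for all }r\ge1,
\end{equation}
and that, for some unit vector $e$,
\begin{equation}\label{flat}
\big|\nabla u(x)-|\nabla u(x)|\,e\big|\le\e\,V(1+|x|)^{3/2}\qquad\text{for almost every }x\in\R^n.
\end{equation}

Then, $u(x)=0$ whenever $|x|\le\e^{-1/3}$ and $x\cdot e\le-H_Q$.
\end{proposition}

\begin{proof}
For $\rho\ge1$, let
\[ G_\rho(x):=\int_{|z|>\rho}|\nabla u(x+z)|\,d\nu(z)\ge0.\]
Let $1\le T\le1/\e$. By \eqref{flat}, \eqref{V1}, and \eqref{V2}, both $\big|\nabla u-|\nabla u|e\big|$ and $|\nabla m_\rho+G_\rho e|$ are at most $C\e T^{3/2}$ in $B_T$. Consequently,
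\begin{equation}\label{mono}
u(x)\le u(y)+C\e T^{5/2}\quad\text{and}\quad m_\rho(x)\ge m_\rho(y)-C\e T^{5/2}\qquad\text{if }x,y\in B_T,\ x\cdot e\le y\cdot e.
\end{equation}

We will choose, in this order, a large $\Gamma$, a large $R_*$, and a small $\e_Q$, all depending only on $n$, $\Lambda$, and $Q$. Let $\rho_*:=R_*+3$. We claim that
\begin{equation}\label{claimm}
m_{\rho_*}(y_*)\ge c_Q\qquad\text{for some }y_*\in B_{\rho_*},
\end{equation}
where $c_Q>0$ depends only on $n$, $\Lambda$, and $Q$. The proof depends on whether the operator behaves, between the scales $1$ and $R_*$, as one of positive order or as one of order zero.

\smallskip
\emph{Step 1: proof of \eqref{claimm} when $V(R_*)\ge\Gamma^2$.} By \eqref{gm}, it is enough to show that $\|g\|_{L^\infty(B_{\rho_*})}>\Gamma^{-4}$. Assume the contrary, and take $\e_Q\le\Gamma^{-4}$.

Let $\phi$ be a standard mollifier supported in $B_1(-2e)$, and set
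\[
v(x):=\int\partial_eu(x+y)\,\phi(y)\,dy=-\int u(x+y)\,\partial_e\phi(y)\,dy.
\]
Since $u(0)=0$, \eqref{mono} gives $0\le u\le C\e$ in $B_1(-2e)$, and thus $|v(0)|\le C\e$. Moreover, $|\LL v|\le C\Gamma^{-4}$ in $B_{R_*}$, because $\LL u=f+g$. Let $\tau$ be the exit time of $X_t$ from $B_{R_*}$, and let $1\le t\le\Gamma^2$. Dynkin's formula gives $\EE\,v(X_{t\wedge\tau})\le C\Gamma^{-2}$.

By \eqref{flat}, the nonnegative function $\overline v(x):=\int|\nabla u(x+y)|\phi(y)\,dy$ satisfies
\[\overline v(x)\le v(x)+C\e V(1+|x|)^{3/2}.\]
By \eqref{H1} and the layer cake formula, $\EE\,V(1+\sup_{s\le t}|X_s|)^{3/2}\le Ct^{3/4}$. Hence $\EE\,\overline v(X_{t\wedge\tau})\le C\Gamma^{-2}$. Also, $\PP(\tau\le t)\le Ct/V(R_*)^2\le C\Gamma^{-2}$. Using \eqref{H2} and Markov's inequality, we deduce that
\begin{align*}
\PP\big(|\nabla u(X_t)|>\tfrac12\big)&\le Ct^{-\alpha/2}+\int\PP\big(|\nabla u(y+X_t)|>\tfrac12\big)\phi(y)\,dy\\
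&\le Ct^{-\alpha/2}+\PP(\tau\le t)+2\,\EE\,\overline v(X_{t\wedge\tau})\le Ct^{-\alpha/2}+C\Gamma^{-2}.
\end{align*}
Thus $w:=(|\nabla u|-\frac12)_+$ satisfies
\[\int_1^{\Gamma^2}\PP\big(w(X_t)=0\big)\,\frac{dt}t\ge2\log\Gamma-C.\]
We have $\LL w\le C\e$ by \eqref{sub} and Lemma \ref{kato}(a). Take $R\in[1,R_*]$ with $V(R)=\Gamma$. By \eqref{grow} and \eqref{V2}, $\mathcal E_R(w,C\e)\le CQ\Gamma$. Proposition \ref{key} now gives
\[ \tfrac12=\|w\|_{L^\infty(B_1)}\le CQ\Gamma\cdot\Gamma^{-2},\]
with $C$ universal. We fix $\Gamma$ so large that this is impossible.

\smallskip
\emph{Step 2: proof of \eqref{claimm} when $V(R_*)<\Gamma^2$.} Under (B) this case does not occur if $R_*$ is large. Thus, we assume (A). In this step, $C$ and $c$ may depend also on $Q$ and $\Gamma$, but not on $R_*$.

The derivative of $V^{-2}$ is $-2\sigma(r)/r^3$ almost everywhere, and so $\int_1^\infty2\sigma(r)r^{-3}\,dr=1$. Setting $\kappa:=(\log R_*)^{-1/4}$, we find $\rho\in[\sqrt{R_*},R_*]$ with $\sigma(\rho)\le\kappa^4\rho^2$. Let $\ell:=\kappa\rho$. For large $R_*$,
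\[
1\le\ell\le\rho,\qquad\sigma(\rho)/\ell^2\le\kappa^2,\qquad N(\rho)\ge\Gamma^{-4}-\kappa^4\ge c,\qquad\omega(4\rho)\le C.
\]

By \eqref{sub}, $w:=|\nabla u|$ satisfies $\LL^\rho w+N(\rho)w\le G_\rho+C\e$. We apply \eqref{touch} to $w_\delta$, with $\delta$ small, at a point $x_0\in B_1$ where $w_\delta(x_0)\ge1/2$. We obtain
\[ \tfrac12N(\rho)\le\|G_\rho\|_{L^\infty(B_{3\ell})}+C\e+C\kappa^2.\]
Hence, for $R_*$ large and $\e_Q$ small,
\begin{equation}\label{supG}
\|G_\rho\|_{L^\infty(B_{3\ell})}\ge c.
\end{equation}

We need this lower bound at almost every point of $B_{3\ell}$. Since $\nu$ has no regularity, we compare $G_\rho$ with
\[
I(x):=(n-1)\int_{|z|>\rho}u(x+z)\,\frac{z\cdot e}{|z|^2}\,d\nu_0(z).
\]
By \eqref{grow} and \eqref{V2}, $|\nabla I|\le C/\rho$ in $B_{3\ell}$. Thus the oscillation of $I$ in $B_{3\ell}$ is at most $C\kappa$. Write $\hat z=z/|z|$. Integrating by parts on spheres, and then using \eqref{flat}, we have for almost every $x\in B_{3\ell}$
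\begin{align*}
I(x)&=\int_{|z|>\rho}\nabla u(x+z)\cdot\big(e-(\hat z\cdot e)\hat z\big)\,d\nu_0(z)\\
&=\int_{|z|>\rho}|\nabla u(x+z)|\,\big(1-(\hat z\cdot e)^2\big)\,d\nu_0(z)+O(\e).
\end{align*}
The part of the unit sphere where $1-(\hat z\cdot e)^2<\beta^2$ has measure at most $C\beta$. Therefore (A), \eqref{grow}, and \eqref{V2} give, for every $\beta\in(0,1)$,
\[
I-C\e\le G_\rho\le\Lambda\beta^{-2}(I+C\e)+C\beta\qquad\text{almost everywhere in }B_{3\ell}.
\]
Fixing $\beta$ small, the second inequality and \eqref{supG} show that $\sup_{B_{3\ell}}I\ge c$. For $R_*$ large it follows that $\inf_{B_{3\ell}}I\ge c$, and then $G_\rho\ge c$ almost everywhere in $B_{3\ell}$.

As a consequence, $\partial_em_\rho\le-G_\rho+C\e\le-c$ in $B_2$. Since $0\in K^*$, we have $m_\rho(0)\ge0$. Thus $m_{\rho_*}(-e)\ge m_\rho(-e)\ge c$, which proves \eqref{claimm}.

\smallskip
\emph{Step 3: conclusion.} Let $H_Q:=4\rho_*$, and let $x_0$ satisfy $|x_0|\le\e^{-1/3}$ and $x_0\cdot e\le-H_Q$. We use \eqref{mono} with $T=4\e^{-1/3}$, first with $y=0$ and then with $y=y_*$. For small $\e_Q$, we get
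\[
0\le u\le C\e^{1/6}\qquad\text{and}\qquad m_{\rho_*}\ge c_Q/2\qquad\text{in }B_{3\rho_*}(x_0).
\]
By \eqref{gm}, $\LL^{\rho_*}u\le-c_Q/2$ in $B_{3\rho_*}(x_0)\cap\{u>0\}$.

Suppose that $u(x_0)>0$, and apply \eqref{touch} to $u_\delta$ with $\ell=\rho=\rho_*$. For small $\delta$, the resulting point satisfies $u_\delta(\overline x)\ge u(x_0)/2$, and hence $u>0$ in $\overline B_\delta(\overline x)$. Since $\sigma(\rho_*)\le\rho_*^2$, we arrive at
\[ -C\e^{1/6}\le\LL^{\rho_*}u_\delta(\overline x)\le-c_Q/2.\]
This is a contradiction if $\e_Q$ is small.
\end{proof}

\section{Optimal regularity: proofs of Theorem \ref{main} and its corollaries}\label{sec4}

\subsection{Growth away from the contact set}

\begin{proposition}\label{growth}
Let $V(1)=1$, and let $u$ solve the obstacle problem in $B_4$, with $|\nabla u|\le1$ in $\R^n$ and $|\nabla f|\le1$ in $B_4$. Assume that $0\in K^*$.

Then, $\omega(r)\le CV(r)$ for all $r>0$.
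\end{proposition}

\begin{proof}
Let $\theta\in(0,1/4)$ be a universal constant, to be chosen at the end. It is important that the constants denoted by $C$ in this proof do not depend on $\theta$.

The quotient $\omega/V$ is bounded on every interval $[r,\infty)$ with $r>0$. Thus, if it takes a large value, there is $r_0>0$ such that $M:=\omega(r_0)/V(r_0)$ is large and
\begin{equation}\label{record}
\omega(r)\le2MV(r)\qquad\text{for all }r\ge r_0.
\end{equation}
We will reach a contradiction if $M$ exceeds a constant depending only on $n$, $\Lambda$, and $\theta$. In particular, we assume that $\theta^2M>1$.

Let $r_1:=\inf\{r\ge r_0:\ \omega(r)\le\theta^2MV(r)\}$. Since $\omega$ is nondecreasing and $V$ is continuous,
\begin{equation}\label{range}
\omega(r_1)=\theta^2MV(r_1)\qquad\text{and}\qquad\omega(r)\ge\theta^2MV(r)\quad\text{for }r\in[r_0,r_1].
\end{equation}
From $\omega(r_0)\le\omega(r_1)\le1$ we get $V(r_0)\le\theta^2V(r_1)$ and $V(r_1)\le(\theta^2M)^{-1}<1$. We set $t_0:=V(r_0)^2$ and $t_1:=V(r_1)^2$.

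\smallskip
\emph{Step 1.} We claim that there is $\gamma_0>0$, depending only on $n$, $\Lambda$, and $\theta$, with the following property. If $t\in[t_0,t_1]$ and $\gamma\in(0,\gamma_0]$ satisfy
\begin{equation}\label{hyp}
t\le\gamma^{28}\qquad\text{and}\qquad J(t\gamma^{-28})\le\gamma^{28}M,
\end{equation}
then
\begin{equation}\label{half}
\PP(X_t\in K)\ge\frac12-C\Big(\gamma+\frac{t_0}t+\frac t{t_1}\Big)^{\alpha/2}.
\end{equation}

To see this, take $\overline r\in[r_0,1]$ with $V(\overline r)=\gamma^{-14}\sqrt t$. Let $e$ be the vector given by Lemma \ref{align} in $B_{\overline r}$, and $D:=\big|\nabla u-|\nabla u|e\big|$. In $B_{\overline r}$ we have $D\le C\gamma^{14}M\sqrt t$, by \eqref{hyp}. Outside $B_{\overline r}$ we have $D(x)\le4MV(|x|)$, by \eqref{record}. In both cases,
\begin{equation}\label{D}
D(x)\le C\gamma^7M\,t^{-1/4}\big(\sqrt t+V(|x|)\big)^{3/2}.
\end{equation}

Consider now any point $y$ such that
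\begin{equation}\label{y}
0<|y|\le r_1\qquad\text{and}\qquad\gamma\sqrt t\le V(|y|)\le\sqrt t/\gamma,
\end{equation}
and let $\rho:=\max\{r_0,\gamma|y|\}\in[r_0,r_1]$. By \eqref{V1}, $\gamma^2\sqrt t\le V(\rho)\le\sqrt t/\gamma$. Hence \eqref{D} and \eqref{range} give
\[
D(x)\le C\theta^{-2}\gamma^{7/2}\,\omega(\rho)\Big(\frac{V(\rho+|x|)}{V(\rho)}\Big)^{3/2}.
\]
The function $u(\rho\,\cdot)/(\rho\,\omega(\rho))$ solves an obstacle problem for the rescaled operator. If $\gamma_0$ is small, it satisfies \eqref{flat} with $\e:=\gamma^3$. The gradient of its right-hand side is at most
\[ V(\rho)^2/\omega(\rho)\le V(\rho)\le\gamma^{13}\le\e.\]
Since also $\rho\le V(\rho)\le\e$, the rescaled equation holds in $B_{1/\e}$. By \eqref{record} and \eqref{range}, condition \eqref{grow} holds with $Q=2$ if $\rho=r_0$, and with $Q=2\theta^{-2}$ otherwise. Finally, $|y|/\rho\le\e^{-1/3}$.

We take $\gamma_0$ so small that $\gamma_0^3\le\min\{\e_2,\e_{2\theta^{-2}}\}$ and $H_{2\theta^{-2}}\sqrt{\gamma_0}\le1$. Proposition \ref{contact} then shows that every $y$ which satisfies \eqref{y} and
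\[ y\cdot e\le-H_2r_0-\sqrt\gamma\,|y| \]
belongs to $K$. Note that $H_2$ is universal and that $e$ does not depend on $y$.

By the symmetry of $X_t$ and \eqref{H3}, $y=X_t$ satisfies the last inequality with probability at least $\frac12-C(\gamma+t_0/t)^{\alpha/2}$. By \eqref{H1} and \eqref{H3}, the probability that $X_t$ is nonzero and violates \eqref{y} is at most $C(t/t_1+\gamma^2+\gamma^\alpha)$. This proves \eqref{half}.

\smallskip
\emph{Step 2.} We use the claim twice. First, fix $\gamma_1\le\gamma_0$ so small that $C\gamma_1^{\alpha/2}\le1/4$, with $C$ as in \eqref{half}. Since $J\le1$ and $t_1\le(\theta^2M)^{-2}$, for large $M$ the conditions \eqref{hyp} hold with $\gamma=\gamma_1$ and all $t\in[t_0,t_1]$. Integrating \eqref{half}, we find
\[\int_T^{t_1}\PP(X_t\in K)\,\frac{dt}t\ge\frac14\log\frac{t_1}T-C\qquad\text{for }T\in[t_0,t_1].\]
Therefore $J(T)\le C(T/t_1)^{1/8}$ for all $T\in[t_0,1]$.

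Next, given $t\in[t_0,t_1]$, we take $\gamma:=\gamma_1(t/t_1)^{1/252}$. Then $t\le\gamma^{28}$, because $t_1\le\gamma_1^{28}$. Moreover,
\[
J(t\gamma^{-28})\le C(t/t_1)^{1/8}\gamma^{-7/2}=C\gamma_1^{-63/2}\gamma^{28}.
\]
Thus \eqref{hyp} holds again for large $M$. The error in \eqref{half} is now integrable with respect to $dt/t$, with a universal bound. We conclude that
\begin{equation}\label{dini}
\int_{t_0}^T\PP(X_t\in K)\,\frac{dt}t\ge\frac12\log\frac T{t_0}-C\qquad\text{for all }T\in[t_0,t_1].
\end{equation}

\smallskip
\emph{Step 3.} Take $R\in[r_0,r_1]$ with $V(R)=\theta V(r_1)$. By \eqref{V1}, $4R\le r_1$. We split the integral in $\mathcal E_R$ at $|z|=r_1/5$, and use \eqref{range}, \eqref{record}, and \eqref{V2}. This gives
\[
\mathcal E_R(|\nabla u|,C)\le2\,\omega(r_1)+CV(R)^2\Big(1+\frac M{V(r_1)}\Big)\le C\theta MV(R).
\]
Since $|\nabla u|=0$ on $K$, Proposition \ref{key}, \eqref{sub}, and \eqref{dini} yield
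\[
MV(r_0)=\omega(r_0)\le C\theta MV(R)\,\frac{V(r_0)}{V(R)}=C\theta MV(r_0).
\]
Choosing $\theta<1/C$, we reach a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{main}, Corollary \ref{cormu}, and Corollary \ref{corstop}}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to bound the essential oscillation of $\nabla u$ on every ball centered in $B_{1/2}$. We translate the center to the origin, rescale by a fixed factor, and divide $u$ by a constant. In view of \eqref{V1}, we may thus assume that the equation holds in $B_8$, with $V(1)=1$, $|\nabla u|\le1$, and $|\nabla f|\le1$. We must prove that
\begin{equation}\label{osc}
\operatorname*{osc}_{B_r}\partial_iu\le CV(r)\qquad\text{for all }r>0\text{ and }i=1,\dots,n.
\end{equation}

Let $d:=\min\{4,\operatorname{dist}(0,K^*)\}$. We have
\begin{equation}\label{od}
\omega(r)\le CV(d+r)\qquad\text{for all }r>0.
\end{equation}
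This is trivial if $d=4$. Otherwise, it follows from Proposition \ref{growth} at a point of $K^*$ closest to the origin. In particular, \eqref{osc} holds for $r\ge d/4$.

Let now $r<R:=d/4$. Let $w:=\partial_iu-k$, where $k$ is the average of the essential supremum and the essential infimum of $\partial_iu$ in $B_r$. By Lemma \ref{lin}, $\LL u=f$ in $B_{4R}$. Hence $\LL w_\pm\le1$ there, by Lemma \ref{kato}(a). From \eqref{od} and \eqref{V2} we get $\mathcal E_R(w,1)\le CV(R)$. Corollary \ref{acf} gives
\[
\Big(\frac12\operatorname*{osc}_{B_r}\partial_iu\Big)^2=\|w_+\|_{L^\infty(B_r)}\|w_-\|_{L^\infty(B_r)}\le CV(r)^2.
\]
This proves \eqref{osc}, and thus \eqref{est} at all Lebesgue points of $\nabla u$. The last assertion of the theorem follows since $V(0^+)=0$ when $A\ne0$ or $\nu$ has infinite mass.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormu}]
The operator $\LL_\mu$ satisfies (A) with $\Lambda=1$. The normalizing constant of $(-\Delta)^s$ is comparable to $s(1-s)$. Hence $V(r)^{-2}$ is comparable to $\int r^{-2s}\,d\mu(s)$, with constants depending only on $n$.

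Take $\zeta\in C^\infty_c(B_1)$ with $\zeta=1$ in $B_{7/8}$. The gradients of the kernels of $(-\Delta)^s$ are integrable outside $B_{1/8}$, uniformly in $s$. Thus, $|\nabla\LL_\mu((1-\zeta)u)|\le C\|u\|_{L^\infty(\R^n)}$ in $B_{3/4}$. Therefore $\zeta u\in W^{1,\infty}(\R^n)$ solves an obstacle problem in $B_{3/4}$ with a Lipschitz right-hand side. The result follows from Theorem \ref{main}, by scaling and covering.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corstop}]
By its definition, $v$ is bounded and $\|\nabla v\|_{L^\infty}\le\|\nabla\phi\|_{L^\infty}$. We recall the basic facts of optimal stopping for a continuous value function \cite[Chapter I]{PS}. The process $e^{-qt}v(x+X_t)$ is a supermartingale. It is a martingale up to the first entrance of $x+X_t$ into $\{v=\phi\}$, and this entrance time is optimal.

We stop $X_t$ when it leaves a small ball, mollify in $x$, and use Dynkin's formula. In this way, the two martingale properties give $\LL v+qv\ge0$ in $\R^n$, with equality in $\{v>\phi\}$. Thus $u:=v-\phi$ solves the obstacle problem in every unit ball, with $f:=-\LL\phi-qv$. We apply Theorem \ref{main} and use that $\min\{1,r\}\le V(r)$.
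\end{proof}

\section{Optimality: proofs of Theorems \ref{sharp} and \ref{counter}}\label{sec5}

The lower bound \eqref{surv} below also follows from the results of \cite{KMR,BGR} when the symbol is unbounded. We give a direct argument which covers all cases.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Y_t$ be the first coordinate of $X_t$. For $r\in\R$, set
\[ T_r:=\inf\{t\ge0:\ r+Y_t\le0\}\qquad\text{and}\qquad w(r):=1-\EE\,e^{-T_r}.\]
The function $w$ is nondecreasing, takes values in $[0,1]$, and vanishes for $r\le0$. We first show that
\begin{equation}\label{surv}
w(r)\ge cV(r)\qquad\text{for }0<r<1.
\end{equation}

Let $\tau_0:=0$ and $\tau_{k+1}:=\inf\{t>\tau_k:|Y_t-Y_{\tau_k}|\ge r\}$. By \eqref{H1}, $\PP(\tau_1\ge cV(r)^2)\ge1/2$. Hence $\PP(\tau_m\ge1)\ge1/2$ for some integer $m\le CV(r)^{-2}$. The joint law of the pairs $(\tau_k-\tau_{k-1},Y_{\tau_k}-Y_{\tau_{k-1}})$, $k\le m$, is invariant under permutations and under changes of sign of the second components. These operations preserve $\tau_m$. By Sparre Andersen's theorem \cite{SA}, among the signed permutations of any $m$ real numbers, the proportion having all partial sums nonnegative is at least $4^{-m}\binom{2m}m\ge\frac1{2\sqrt m}$. Therefore,
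\[
\PP(T_r\ge1)\ge\PP\big(\tau_m\ge1,\ Y_{\tau_1}\ge0,\dots,Y_{\tau_m}\ge0\big)\ge\frac1{4\sqrt m},
\]
and \eqref{surv} follows.

The process $e^{-t}(1-w(r+Y_t))$ is a supermartingale, and a martingale up to $T_r$. We regard $w$ as a function of $x_1$. As in the proof of Corollary \ref{corstop}, we get $\LL w\le1-w$, with equality for $x_1>0$. Define
\[ u(x):=\int_0^{\min\{x_1,2\}}w(r)\,dr.\]
Since $N(1)\le1$, we have $\partial_1\LL u\le2$ for $|x_1|<1$, and $\partial_1\LL u\ge0$ for $0<x_1<1$. Let $f:=\LL u$ for $0<x_1<1$, and $f:=f(0^+)+2x_1$ for $x_1\le0$. Then $|\nabla f|\le2$. Since $\LL u-2x_1$ is nonincreasing, $\LL u\ge f$ in $B_1$. Thus $u$ solves \eqref{OP}, and \eqref{surv} completes the proof.
\end{proof}

In the next example the contact set lies inside a paraboloid, and its vertex is an irregular point for the process, like the tip of a Lebesgue spine.

\begin{proof}[Proof of Theorem \ref{counter}]
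Here we let $X_t=(Z_t,Y_t)\in\R^{n-1}\times\R$ be the process associated with the truncated operator $\LL^1$. It has finite moments of all orders. Let $\Phi(x):=x_n+|x'|^2$ and
\[
U(x):=\sup_\tau\EE\int_0^\tau e^{-t}\,\Phi(x+X_t)\,dt=\sup_\tau\big(a_\tau\Phi(x)+b_\tau\cdot x'+c_\tau\big),
\]
where $a_\tau:=\EE\int_0^\tau e^{-t}dt$, and $b_\tau$ and $c_\tau$ are bounded and independent of $x$. The function $U$ is finite, nonnegative, convex, even in $x'$, and nondecreasing in $x_n$. As in the proof of Corollary \ref{corstop}, it solves $\min\{\LL^1U+U-\Phi,\,U\}=0$ in $\R^n$, and the first entrance time into $\{U=0\}$ is optimal.

Taking $\tau=\infty$ shows that $U(0,x_n)>0$ for large $x_n$. On the other hand, Dynkin's formula for $|x|^2$ gives $\EE\int_0^\tau e^{-t}|X_t|^2dt\le Ca_\tau$. Since $\Phi\le|x|^2+1$, we get $c_\tau\le Ca_\tau$, and thus $U(0,x_n)=0$ for $x_n\le-C$. Hence there is $h\in\R$ such that $U(0,x_n)=0$ if and only if $x_n\le h$. By evenness,
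\[
U(x)=\tfrac12\big(U(x',x_n)+U(-x',x_n)\big)\ge\sup_\tau\big(a_\tau\Phi(x)+c_\tau\big)=U(0,\Phi(x)).
\]
Consequently, $\{U=0\}\subset\{\Phi\le h\}$.

It follows that, for every $x_n>h$, the optimal time starting from $(0,x_n)$ is at least
\[\tau_*:=\inf\{t>0:\ Y_t+|Z_t|^2\le0\}.\]
Using this optimal time at the point $(0,y_n)$ with $y_n>x_n$, we obtain $U(0,y_n)\ge U(0,x_n)+a_{\tau_*}(y_n-x_n)$. Letting $x_n\searrow h$,
\begin{equation}\label{kink}
U(0,y_n)\ge a_{\tau_*}(y_n-h)\quad\text{for }y_n>h,\qquad U(0,y_n)=0\quad\text{for }y_n\le h.
\end{equation}

We now check that $\tau_*>0$ almost surely, so that $a_{\tau_*}>0$. For this we may replace $Z$ and $Y$ by the untruncated stable processes, which agree with them up to a positive random time. Since $2s_2<s_1$, we can choose $\beta$ with $\frac1{2s_1}<\beta<\frac1{4s_2}$. Let $t_k:=2^{-k}$ and $p:=n-1-2s_1>0$. By \eqref{H1} applied to $Y$,
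\[\PP\Big(\sup_{t\le t_k}|Y_t|\ge t_k^{2\beta}\Big)\le Ct_k^{1-4s_2\beta}.\]
The function $|x'|^{-p}$ is a multiple of the fundamental solution of $(-\Delta_{x'})^{s_1}$. Thus $|Z_t|^{-p}$, $t>0$, is a supermartingale, with mean $Ct^{-p/(2s_1)}$. Hence,
\[\PP\Big(\inf_{t\ge t_{k+1}}|Z_t|\le t_k^\beta\Big)\le Ct_k^{\,p(\beta-1/(2s_1))}.\]
Both bounds are summable in $k$. By the Borel--Cantelli lemma, almost surely $|Y_t|<|Z_t|^2$ for all small $t>0$. Thus $a_{\tau_*}>0$, and by \eqref{kink} $U$ is not differentiable at $(0,h)$.

Finally, take $\zeta\in C_c^\infty(\R^n)$ with $\zeta=1$ in $B_3$, and let $u(x):=\zeta(x)U(x',x_n+h)$. Then $u\in W^{1,\infty}(\R^n)$, and $(\LL-\LL^1)u$ is Lipschitz. Therefore $u$ solves \eqref{OP} with a Lipschitz right-hand side.
\end{proof}

\appendix

\section{Estimates for the law of the process}\label{app}

We use two classical results, which can be found in \cite{Pe}. Esseen's inequality states that $\PP(|Y|\le1)\le C\int_{-1}^1|\EE\,e^{i\xi Y}|\,d\xi$ for every real random variable $Y$. The Berry--Esseen theorem states that the distribution function of a sum of independent centered variables $Y_i$, with total variance one, differs from the Gaussian one by at most $C\sum_i\EE|Y_i|^3$.

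\begin{proof}[Proof of Lemma \ref{heat}]
The bound \eqref{H1} is Pruitt's \cite{Pr}. It follows from Dynkin's formula applied to $\phi(\cdot/r)$, where $0\le\phi\le1$ is smooth, $\phi(0)=0$, and $\phi=1$ outside $B_{1/2}$. Indeed, $|\LL[\phi(\cdot/r)]|\le CV(r)^{-2}$.

For \eqref{H2} and \eqref{H3} we may assume that $\delta$ and $\lambda:=V(r)/\sqrt t$ are small.

\smallskip
\emph{The case} (B). Here $V$ takes all positive values. By scaling we may assume that $t=V(1)=1$, and then $r\le\lambda$. We have $\psi(\xi)\ge c|\xi|^{2/\Lambda}$ for $|\xi|\ge1$. By Fourier inversion, the gradient of the density of $X_1$ and the density of $X_1\cdot e$ are bounded by $C$. By \eqref{H1}, $\PP(|X_1|\ge R)\le CR^{-2/\Lambda}$ for $R\ge1$. Thus, the left-hand sides of \eqref{H2} and \eqref{H3} are at most
\[ C\big(\lambda R^n+R^{-2/\Lambda}\big)\qquad\text{and}\qquad C\big(\delta R+\lambda+R^{-2/\Lambda}\big),\]
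respectively. It remains to optimize in $R$.

\smallskip
\emph{A concentration bound.} For every operator \eqref{L},
\begin{equation}\label{conc}
\PP(|X_t|\le r)\le CV(r)/\sqrt t.
\end{equation}
To check this, let $r=1$. After relabeling the coordinates, $h:=A_{11}+\int\min\{1,z_1^2\}\,d\nu\ge V(1)^{-2}/n$. The function $\xi\mapsto\psi(\xi e_1)/h$ is an average of $\xi^2$ and of the functions $(1-\cos(\xi z_1))/\min\{1,z_1^2\}$. Each of these functions $\varphi$ satisfies $\int_{-1}^1e^{-th\varphi(\xi)}\,d\xi\le C/\sqrt{th}$. The inequalities of Jensen and Esseen now give \eqref{conc}.

\smallskip
\emph{The bound \eqref{H2} in the case} (A). We can write $X_t=Y+Y'+Z$ with independent terms, where $Y$ and $Y'$ are copies, at time $t/2$, of the rotationally invariant process associated with $(a\,{\rm Id},\nu_0)$. It suffices to prove \eqref{H2} for $Y+Y'$. Let $\e:=\lambda^{4/5}$. By \eqref{conc} and \eqref{V1}, both $|Y|$ and $|Y'|$ exceed $r/\e$, except with probability at most $C\lambda/\e$.

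We condition on these two radii, say $R_1\ge R_2\ge r/\e$. Then $Y+Y'$ has density
\[
p(y)=\frac{c_n}{R_1R_2}\,|y|^{2-n}\big(1-\eta(y)^2\big)^{\frac{n-3}2}\chi_{\{|\eta|<1\}}(y),\qquad\eta(y):=\frac{|y|^2-R_1^2-R_2^2}{2R_1R_2},
\]
and $\eta(Y+Y')$ is distributed as a coordinate of a uniform unit vector. In particular, the set $S:=\{|\eta|\le1-\sqrt\e\}$ has probability at least $1-C\e^{1/4}$. On the $r$-neighborhood of $S$ we have
\[ |\eta|\le1-\sqrt\e/2,\qquad|y|^2\ge\sqrt\e\,R_1^2/2,\qquad|\nabla\eta|\le2/R_2.\]
Hence $|\nabla\log p|\le C/(\sqrt\e R_2)$ there. It follows that $p(y-x)\ge(1-C\sqrt\e)\,p(y)$ for $y\in S$ and $x\in B_r$. Altogether, the left-hand side of \eqref{H2} is at most $C(\lambda/\e+\e^{1/4})\le C\lambda^{1/5}$.

\smallskip
\emph{The bound \eqref{H3} in the case} (A). We first prove that
\begin{equation}\label{angle}
\PP\big(X_t\ne0,\ |X_t\cdot e|\le\delta|X_t|\big)\le C\delta^{1/8}\qquad\text{for }0<\delta<1.
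\end{equation}
We condition on the lengths $R_i$ of the jumps up to time $t$. Then $X_t=W+\sum_iR_i\vartheta_i$ with independent terms. Here $W$ is Gaussian with covariance $2tA$, and each $\vartheta_i$ has an even density, between $1/\Lambda$ and $\Lambda$, with respect to the uniform probability on the sphere. The conditional second moment $\Sigma^2:=2t\tr A+\sum_iR_i^2$ is finite almost surely, and $X_t=0$ if $\Sigma=0$. Let $\Sigma>0$.

By Chebyshev's inequality, $|X_t|\le\Sigma/\sqrt\delta$ except with probability $\delta$. Thus it suffices to bound the probability that $|X_t\cdot e|\le\sqrt\delta\,\Sigma$. If some $R_i\ge\delta^{1/4}\Sigma$, we condition also on all the other terms. The event then confines $\vartheta_i\cdot e$ to an interval of length $2\delta^{1/4}$, and has probability at most $C\delta^{1/8}$. Otherwise, $\sum_iR_i^3\le\delta^{1/4}\Sigma^3$. Since the variance of $X_t\cdot e$ is at least $\Sigma^2/(n\Lambda)$, the Berry--Esseen theorem bounds the probability by $C\delta^{1/4}$. This proves \eqref{angle}.

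Finally, if $|X_t\cdot e|\le\delta|X_t|+r$, then either $|X_t|\le r/\sqrt\lambda$, or $X_t\neq0$ and $|X_t\cdot e|\le(\delta+\sqrt\lambda)|X_t|$. By \eqref{conc}, \eqref{V1}, and \eqref{angle}, these events have total probability at most $C(\delta+\sqrt\lambda)^{1/8}$. This gives \eqref{H3}.
\end{proof}

\end{document}
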